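\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\sig}{\sigma^{\nu\nu tc}}

\begin{document}

\begin{center}
{\bf The Largest Rate for $e^+e^-\to t\bar c\nu_e\bar\nu_e$ in an Extended Higgs Sector and Its Relation to $t\to ch$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract}: We find the largest leading-order cross-section for $e^+e^-\to t\bar c\nu_e\bar\nu_e$ that any set of Higgs doublets and singlets can produce. The bound depends on only two sums of squared couplings, allows for CP violation and any number of overlapping resonances, and is attained. With two doublets, CP violation nearly doubles the previously known maximum. With two doublets and a 125 GeV Higgs boson $h$, the cross-section at $\sqrt s=10$ TeV is at most $1.43~{\rm pb}\times\sqrt{{\rm Br}(t\to ch)}$, and about 95\% of this can be reached. In larger sectors the maximal rate is compatible with a vanishing $htc$ coupling.
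\end{quote}

A flavor-changing (FC) coupling of the top quark to a neutral scalar would be clear evidence of physics beyond the Standard Model (SM). At a high energy lepton collider it can be sought in the $WW$ fusion reactions
\begin{equation}
e^+e^-\to t\bar c\nu_e\bar\nu_e;~\bar tc\nu_e\bar\nu_e \label{reac}
\end{equation}
or their $\mu^+\mu^-$ counterparts. In this Letter we determine how large their summed cross-section $\sig$ can be.

These reactions were proposed by Bar-Shalom, Eilam, Soni and Wudka \cite{besw}. Using the effective vector boson approximation (EVBA) in the two Higgs doublet model (2HDM) with Cheng-Sher couplings \cite{cs}, they found about 5 fb at $\sqrt s=2$ TeV. Hou, Lin and Ma \cite{hlm} integrated the four-body phase space numerically, varied the masses and mixing of the two CP-even scalars, and found a maximum of 8.6 fb. The observed Higgs boson has since turned out to be SM-like, with ${\rm Br}(t\to ch)<3.4\times10^{-4}$ \cite{atlas}. Other scalars must therefore couple weakly to $WW$, and the channel has been judged possibly unpromising \cite{hm}.

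Coupling sum rules have long been used to constrain additional scalars without fixing their spectrum \cite{sum}. The obstacle to bounding a rate in this way is interference, which can suppress an integrated cross-section or enhance it by a factor of two or three \cite{cdd}. We will control it using unitarity and analyticity. Integrated sum rules for the \emph{total} cross-section through overlapping resonances are known in nuclear physics \cite{sok}. The additional step here is a sharp inequality for the transition from one channel to another.

Consider any number of scalar doublets and singlets, with real neutral mass eigenstates $h$ (at 125 GeV) and $H_1,\dots,H_n$ (of any masses). Each such state ${\cal H}$ interacts through
\begin{equation}
{\cal L}=\kappa_{\cal H}{\cal H}\Big(gm_WW^+_\mu W^{-\mu}+\frac{gm_Z}{2c_W}Z_\mu Z^\mu\Big)
-{\cal H}\big[\bar t(y^L_{\cal H}P_L+y^R_{\cal H}P_R)c+{\rm h.c.}\big].
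\end{equation}
We collect the real and imaginary parts of $y^{L,R}_{\cal H}$ in a real vector $y_{\cal H}$ with four components. The couplings of the $H_i$ then form an $n$-vector $\kappa$ and a real $n\times4$ matrix $y$. Only the field along the doublet vacuum expectation value couples to $VV=WW,ZZ$, and its Yukawa couplings are flavor diagonal. Hence \cite{sum}
\begin{equation}
K\equiv|\kappa|^2=1-\kappa_h^2,\qquad \kappa_hy_h=-y^T\kappa . \label{sr}
\end{equation}
Our second parameter is the total FC strength $Y\equiv|y|^2$. Throughout, $|\cdot|^2$ is the sum of the squared moduli of all entries. The scenario of Ref.~\cite{hlm}, with no light $h$, corresponds to $K=1$.

We neglect $m_e$, $m_c$, the top width and the tiny SM contribution \cite{besw}. Let $x$ be the squared $tc$ invariant mass and $\epsilon_V=m_V^2/x$. For unit couplings, $\sqrt x$ times the widths into $VV$ and into $t\bar c+\bar tc$ are
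\begin{equation}
a(x)=\frac{G_Fx^2}{16\sqrt2\pi}(2d_W+d_Z),\qquad b(x)=\frac{3}{8\pi}\frac{(x-m_t^2)^2}{x},
\end{equation}
where $d_V=\sqrt{1-4\epsilon_V}\,(1-4\epsilon_V+12\epsilon_V^2)$, and $b=0$ below threshold. The ratio $a/b$ falls from infinity at $x=m_t^2$ to its minimum $R_0\simeq0.485$ near $\sqrt x=260$ GeV (cf.\ Ref.~\cite{hlm}). We define $R(x)$ as the minimum of $a/b$ on $(m_t^2,x]$, so that $R=a/b$ up to 260 GeV and $R=R_0$ beyond.

Overlapping resonances require the full propagator matrix \cite{pil,cdd}. For the $H_i$ it is
\begin{equation}
G(x)=\Big[M^2-x-i\eta-\int\frac{dx'}{\pi}\,\frac{x\,W(x')}{x'(x'-x-i0)}\Big]^{-1},\qquad
W=b\,(R\kappa\kappa^T+yy^T)+W' . \label{prop}
\end{equation}
Here $M^2$ is any real symmetric matrix. The real matrix $W'(x)\ge0$ contains all other decay channels and the rest of the $VV$ width; only its positivity will be used. As an ultraviolet regulator we set $W(x)=W(\Lambda^2)\sqrt x/\Lambda$ for $x>\Lambda^2=9s$. Other regulators, and loop mixing with $h$, amount to one-loop corrections to the couplings, which we omit along with the other radiative corrections. A small $\eta>0$ keeps $G$ bounded. Our bounds do not depend on $\eta$ and so, by Fatou's lemma, survive the limit $\eta\to0$.

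Because the exchanged particles have spin zero, the fusion cross-section factorizes exactly:
\begin{equation}
\sig=\int_{m_t^2}^s\frac{dx}{\pi}\,\sigma_0(x)\,b(x)\,\Big|F(x)+\frac{\kappa_hy_h}{m_h^2-x}\Big|^2,\qquad F=y^TG\kappa . \label{xs}
\end{equation}
Here $\sigma_0(x)$ is the fusion cross-section for a SM Higgs boson of mass $\sqrt x$. The two charge states have been added using $|F_1+iF_2|^2+|F_1-iF_2|^2=2|F_1|^2+2|F_2|^2$. We write $\sigma_H$ for (\ref{xs}) without the $h$ term.

Our main result is expressed through a minimization over two numbers $p,q\ge0$:
\begin{equation}
\sigma_{\max}(K,Y)=\min\Big\{p^2K+q^2Y:~p+q\sqrt{R(x)}\ge\sqrt{\sigma_0(x)}~~{\rm for}~m_t^2<x<s\Big\}. \label{max}
\end{equation}
\emph{At leading order, the supremum of $\sig$ over all $n$, masses, mixings, phases and other decay modes, at given $K,Y>0$, equals $\sigma_{\max}(K,Y)$.} Precisely, the supremum at couplings $(\theta K,\theta Y)$, divided by $\theta$, tends to $\sigma_{\max}(K,Y)$ as $\theta\to0$. This is an expansion in the ratio of widths to masses. Nothing is assumed about the ratio of widths to mass \emph{differences}.

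We will also prove a slightly weaker bound that needs no expansion. \emph{For every propagator (\ref{prop}), however broad the resonances,}
\begin{equation}
\sigma_H\le\frac{\sigma_0(m_t^2)}{1/K+R_0/Y}. \label{exact}
\end{equation}

We first evaluate $\sigma_0$ without the EVBA. Exact integral representations are known \cite{fus}, but the following one makes the properties we need evident. For lepton lines $p_1\to k_1$ and $p_2\to k_2$, the spin-averaged squared amplitude is \cite{hlm}
\[
\frac{g^6m_W^2\,(p_2\cdot k_1)(p_1\cdot k_2)}{(2p_1\cdot k_1+m_W^2)^2(2p_2\cdot k_2+m_W^2)^2}.
\]
Write $k_1=|u_1|^2p_1+t_1p_2+k_{1\perp}$, with $k_{1\perp}=\sqrt{st_1}\,u_1$ regarded as a complex number, and similarly for $1\leftrightarrow2$. Then $d^3k_i/2E_i=(s/2)\,dt_i\,d^2u_i$. With $z=1-|u_1|^2$ and $r=x/s$, the mass-shell condition for the scalar is
\begin{equation}
\big|zu_2+\sqrt{t_1t_2}\,u_1\big|^2=z^2-(r+t_1+t_2)z+t_1t_2\equiv(z-z_+)(z-z_-).
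\end{equation}
Since $(p_1+p_2-k_1)^2=s(z-t_1)>0$ and $z_-<t_1<z_+$, the physical range is $z_+<z<1$. The $u_2$ integral runs over a circle and gives $\pi/z$ times the mean of $|u_2|^2$ on it. What remains is
\begin{equation}
\int_{z_+}^1dz\,\frac{1-z}{z^3}\big[(z-z_+)(z-z_-)+z_+z_-(1-z)\big]=(1+z_-)f(z_+), \label{zint}
\end{equation}
where $f(z)=(1+z)\ln(1/z)-2(1-z)$ is the familiar EVBA luminosity function \cite{evba}. Setting $f=0$ for $z>1$, we obtain
\begin{equation}
\sigma_0=\sigma_*\big\langle(1+z_-)f(z_+)\big\rangle,\qquad\sigma_*=\frac{G_F^3m_W^4}{4\sqrt2\pi^3}\simeq147~{\rm fb}. \label{s0}
\end{equation}
The average is over $t_1,t_2>0$, each with probability density $\omega/(t_i+\omega)^2$, where $\omega=m_W^2/s$. At fixed $t_i$, both the integrand and the range in (\ref{zint}) shrink as $r$ grows. Thus $\sigma_0(x)$ decreases strictly, and it vanishes at $x=s$.

We now prove that $\sigma_{\max}$ is an upper bound. The symmetric matrix $G$ is analytic for $\im x>0$ and behaves as $-1/x$ at infinity. It obeys the optical theorem and the spectral sum rule,
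\begin{equation}
\im G=G^*(W+\eta)G\ge0,\qquad\int\frac{dx}{\pi}\,\im G={\bf 1}. \label{opt}
\end{equation}
Define $A=\kappa^TG\kappa$ and $C=y^TGy$. Taking the trace of (\ref{opt}) with $p^2\kappa\kappa^T+q^2yy^T$ and dropping positive terms gives
\begin{equation}
p^2K+q^2Y\ge\int_{m_t^2}^s\frac{dx}{\pi}\,b\,\Big[(p^2+q^2R)|F|^2+p^2R|A|^2+q^2|C|^2\Big]. \label{unit}
\end{equation}
Discarding the elastic terms $|A|^2$ and $|C|^2$ would lose up to a factor of two. They can vanish at a particular $x$ where $F$ does not, but analyticity prevents them from being small on average.

Take $p,q>0$ that satisfy the constraint in (\ref{max}) strictly. Choose smooth functions $\phi,\psi$, supported inside $(m_t^2,s)$, such that
\begin{equation}
0\le\phi\le p\sqrt{Rb},\qquad0\le\psi\le q\sqrt b,\qquad\sigma_0b\le(p^2+q^2R)b+2\phi\psi . \label{test}
\end{equation}
Such functions exist. Near the two endpoints the last condition holds with $\phi\psi=0$, because $R\to\infty$ at one and $\sigma_0\to0$ at the other. On the remaining compact interval it suffices to take $\phi$ and $\psi$ close to their upper limits. Equations (\ref{unit}) and (\ref{test}) imply
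\begin{equation}
\sigma_H\le p^2K+q^2Y-\int\frac{dx}{\pi}\Big[\phi^2|A|^2+\psi^2|C|^2-2\phi\psi|F|^2\Big]. \label{defect}
\end{equation}

Apply the identity $|c|^2=2(\im c)^2+\re c^2$ to every entry in the bracket. Since $\im G\ge0$, the Cauchy-Schwarz inequality gives $|\im F|^2\le(\im A)\,|\im C|$. The imaginary parts therefore contribute at least $2(\phi\,\im A-\psi|\im C|)^2\ge0$ and may be dropped.

The other terms involve $A^2$, $F^TF$ and $\tr C^2$, without complex conjugation. To estimate them write
\begin{equation}
G(x)=i\int_0^\infty d\tau\,e^{ix\tau}U(\tau),\qquad U(\tau)=\int\frac{dx'}{\pi}\,e^{-ix'\tau}\,\im G(x'). \label{time}
\end{equation}
By (\ref{opt}), $U$ has operator norm at most one, so $|\kappa^TU\kappa|\le K$, $|y^TU\kappa|\le\sqrt{KY}$ and $|y^TUy|\le Y$. For a smooth compactly supported $w$, let
\[
\hat w(\tau)=\int dx\,e^{ix\tau}w(x),\qquad L[w]=\frac1\pi\int_0^\infty d\tau\,\tau|\hat w(\tau)|<\infty .
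\]
Inserting (\ref{time}) twice gives
\[
\Big|\int\frac{dx}{\pi}\,wA^2\Big|\le\frac{K^2}{\pi}\int_0^\infty\!\!\int_0^\infty d\tau\,d\tau'\,|\hat w(\tau+\tau')|=K^2L[w].
\]
The same estimate holds for $F^TF$ and $\tr C^2$, with $K^2$ replaced by $KY$ and $Y^2$.

The $h$ exchange is handled in the same way. By (\ref{sr}), $|\kappa_hy_h|\le\sqrt{KY}$. Set $u=\sigma_0b/(x-m_h^2)$ on $(m_t^2,s)$ and zero elsewhere. Then (\ref{xs}) and (\ref{time}) give
\begin{equation}
|\sig-\sigma_H|\le c_hKY,\qquad c_h=\int\frac{dx}{\pi}\frac{u}{x-m_h^2}+\frac2\pi\int_0^\infty d\tau\,|\hat u(\tau)| . \label{hterm}
\end{equation}
The constant $c_h$ is finite because $u$ is continuous and compactly supported, with a bounded derivative. Altogether,
\begin{equation}
\sig\le p^2K+q^2Y+K^2L[\phi^2]+KY\big(2L[\phi\psi]+c_h\big)+Y^2L[\psi^2]. \label{bound}
\end{equation}
None of the coefficients depends on $n$, $M^2$, $W'$ or the individual couplings. Rescale $K$ and $Y$ by $\theta$, divide by $\theta$ and let $\theta\to0$. Letting $(p,q)$ then approach the minimizer in (\ref{max}) proves the upper bound.

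Next we show that the bound is attained. Consider the plane curve
\[
P(x)=(P_1,P_2)=\Big((K\sigma_0)^{-1/2},\,(Y\sigma_0/R)^{-1/2}\Big),
\]
which lies in the positive quadrant and runs to infinity at both ends. Let $P^*$ be the point of its convex hull nearest to the origin. With $e=(p\sqrt K,q\sqrt Y)$, Eq.~(\ref{max}) minimizes $|e|^2$ subject to $e\cdot P(x)\ge1$. The constraint implies $e\cdot P^*\ge1$, and it is satisfied by $e=P^*/|P^*|^2$. Therefore
\begin{equation}
\sigma_{\max}=1/|P^*|^2 .
\end{equation}
Moreover $P^*=\sum_j\lambda_jP(x_j)$ is a convex combination of at most two points of the curve, each with $P(x_j)\cdot P^*=|P^*|^2$. At these points $R=a/b$, since otherwise a smaller $x$ would have the same $R$ and a larger $\sigma_0$, violating the constraint. In particular $\sqrt{x_j}$ does not exceed about 260 GeV.

Place at $x_j$ an isolated narrow resonance with squared couplings $K_j=K\lambda_jP_1(x_j)/P^*_1$ and $Y_j=Y\lambda_jP_2(x_j)/P^*_2$, which sum to $K$ and $Y$. Its production rate times its branching ratio has the Hauser-Feshbach form \cite{hf},
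\begin{equation}
\frac{\sigma_0(x_j)}{1/K_j+R(x_j)/Y_j}=\frac{\lambda_j}{P(x_j)\cdot P^*}=\lambda_j\sigma_{\max}. \label{nwa}
\end{equation}
The sum over $j$ is $\sigma_{\max}$.

It remains to obtain this rate in a renormalizable model, where (\ref{sr}) must hold. For each $j$ add one doublet and one real singlet to the SM, and let $h$ mix only with the singlets. Near $x_j$ there are then three real fields. One of them, $S_j$, has $\kappa^2=K_j$ and $y=0$. The other two belong to the new doublet; every normalized combination of them has $\kappa=0$ and $|y|^2=Y_j/2$. Using the singlet-doublet cubic couplings, choose three mass eigenstates that each contain $S_j$ with probability $1/3$. Take their splittings to be of order $\sqrt\theta$, large compared with the widths and small compared with the mass. Each state has squared couplings $(K_j/3,Y_j/3)$, so together they give (\ref{nwa}).

In this model there is no $ZhH_i$ vertex and the $t\bar t$ channel is closed. We take the charged scalars degenerate with their neutral partners, and set the $H_ihh$ couplings and the other new Yukawa couplings to zero. The only decays neglected are the SM-like ones to light fermions and gluons, at most about 1\% of the $VV$ width. This completes the proof of the main result. Note that $y_h=0$ here, so the maximal rate occurs with no tree-level $t\to ch$ decay.

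We turn to (\ref{exact}), where the remainder terms can be avoided by exploiting the convexity of $b$. Let $J=p\sqrt{R_0}\,\kappa\kappa^T-q\,yy^T$ and $Q[{\cal G}]=\tr(J{\cal G}J{\cal G}^*)$, so that
\[
Q[G]=p^2R_0|A|^2+q^2|C|^2-2pq\sqrt{R_0}\,|F|^2 .
\]
Suppose that a symmetric matrix ${\cal G}(k)$ is analytic and decaying in the upper half plane, is square integrable, and has $\im{\cal G}\ge0$. Closing the contour gives $\int dk\,\tr(J{\cal G})^2=0$, and hence
\begin{equation}
\int dk\,Q[{\cal G}]=2\int dk\,\tr\Big(\sqrt{\im{\cal G}}\,J\sqrt{\im{\cal G}}\Big)^2\ge0 . \label{flat}
\end{equation}
Now fix $x_0$ and put $x=x_0+(k+i0)^2$. Partial fractions in the spectral representation of $G$ give $kG={\cal G}_1+{\cal G}_2^*$ for real $k$, where
\[
{\cal G}_2=-\int_{x'<x_0}\frac{dx'}{2\pi}\frac{\im G(x')}{k+i\sqrt{x_0-x'}},\qquad
{\cal G}_1={\cal G}_2+\sum_\pm\int_{x'>x_0}\frac{dx'}{2\pi}\frac{\im G(x')}{\pm\sqrt{x'-x_0}-k-i0}.
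\]
Both matrices satisfy the hypotheses of (\ref{flat}). The cross term $\tr(J{\cal G}_1J{\cal G}_2)$ is analytic and integrates to zero. Therefore
\begin{equation}
\int_{x_0}^\infty dx\,\sqrt{x-x_0}\;Q[G]=\int_{-\infty}^\infty dk\,\big(Q[{\cal G}_1]+Q[{\cal G}_2]\big)\ge0 . \label{root}
\end{equation}

The function $b$ is a positive superposition of such square roots. Indeed $b''=3m_t^4/(4\pi x^3)>0$, and $b=b'=0$ at threshold. Define
\[
w(x)=\int_{m_t^2}^{\min(x,s)}dx_0\,\chi(x_0)\sqrt{x-x_0},\qquad
\chi(x_0)=\frac2\pi\int_{m_t^2}^{x_0}\frac{b''(x')\,dx'}{\sqrt{x_0-x'}}\ge0 .
\]
Exchanging the integrals and using $\int_{x'}^xdx_0\sqrt{(x-x_0)/(x_0-x')}=\pi(x-x')/2$ shows that $w=b$ for $x\le s$ and $w\le b$ beyond. Also $w\le(3/2\pi^2)\sqrt{sx}\le b(\Lambda^2)\sqrt x/\Lambda$. Thus $W\ge w\,(R_0\kappa\kappa^T+yy^T)$ for all $x$, while (\ref{root}) gives $\int dx\,wQ[G]\ge0$. The argument that led to (\ref{unit}) now yields
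\[
p^2K+q^2Y\ge\int\frac{dx}{\pi}\,w\Big[(p+q\sqrt{R_0})^2|F|^2+Q[G]\Big]\ge(p+q\sqrt{R_0})^2\int_{m_t^2}^s\frac{dx}{\pi}\,b|F|^2 .
\]
Choosing $p=1/K$ and $q=\sqrt{R_0}/Y$, and using $\sigma_0(x)\le\sigma_0(m_t^2)$, proves (\ref{exact}).

For numerical purposes (\ref{s0}) can be brought to closed form at high energy. Write $f(z)=\ln(1/z)-2+j(z)$. The function $j$ is increasing and concave, with $j'=1+\ln(1/z)$ for $z<1$ and $j'=1/z$ for $z>1$. Since $r\le z_+\le r+t_1+t_2$,
\[
0\le\langle j(z_+)-j(r)\rangle\le2\int_0^\infty dt\,\frac{\omega\,j'(r+t)}{t+\omega}.
\]
In addition $\langle z_-\rangle\le\langle\sqrt{t_1t_2}\rangle=\pi^2\omega/4$. With $\delta=\langle\ln(z_+/r)\rangle$ it follows that
\begin{equation}
0\le\frac{\sigma_0}{\sigma_*}-\big[f(r)-\delta\big]\le2\omega\Big[\Big(1+\ln\frac1r\Big)\ln\Big(1+\frac1\omega\Big)+1\Big]+\frac{\pi^2}{4}\omega f(r). \label{he}
\end{equation}
To find $\delta$, let $\epsilon=m_W^2/x$, $D=(v+\epsilon)^2-v$ and $\ell=\ln[v(v-1+\epsilon)^2/\epsilon^2]$. Integrating the two densities shows that $z_+/r$ exceeds $v\ge1$ with probability $(2\epsilon v+\epsilon^2)/D+\epsilon^2v\ell/D^2$. We integrate this against $dv/v$, by parts, using $\beta^2/D^2=-(D'/D)'-2/D$ with $\beta^2=1-4\epsilon$. The result is
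\begin{equation}
\delta=\frac{2\epsilon}{\beta^2}\Big[\ln\frac1\epsilon-\epsilon\Phi\Big],\qquad
\Phi=\int_1^\infty\frac{\ell\,dv}{D}=\frac1\beta\Big[2\ln^2\zeta-\ln^2\epsilon-4{\rm Li}_2(\zeta)+\frac{\pi^2}{3}\Big],
\end{equation}
where $\zeta=(1-\beta)/2$ and $\Phi$ is the function of Davydychev and Tausk \cite{dt}.

At $\sqrt s=10$ TeV the error allowed by (\ref{he}) is below 0.3\% for the masses of interest. Taking $m_W=80.37$, $m_Z=91.19$ and $m_t=172.5$ GeV, the closed formulas give:
\begin{center}
\begin{tabular}{c|ccccccc}
$\sqrt x$ (GeV)&172.5&200&220&230&240&250&260\\ \hline
$\delta$&0.736&0.621&0.554&0.525&0.498&0.474&0.451\\
$\sigma_0$ (fb)&792&765&747&739&730&722&714\\
$R$&$\infty$&0.902&0.584&0.530&0.502&0.488&0.485
\end{tabular}
\end{center}
For example, $K=Y=0.05$ gives $\sigma_{\max}\simeq24$ fb, reached near 240 GeV, while (\ref{exact}) gives 27 fb. Since $\sigma_{\max}$ is at least the rate (\ref{nwa}) of one resonance at 260 GeV, the two bounds never differ by more than about 11\% at this energy. Their ratio tends to one as $s\to\infty$.

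Let us compare with the earlier calculations. In the 2HDM the FC couplings $\rho_{tc},\rho_{ct}$ belong to the doublet without an expectation value. Orthogonality of the $3\times3$ neutral mixing matrix then gives
\begin{equation}
|y_{\cal H}|^2=(1-\kappa_{\cal H}^2)\,\rho^2/2,\qquad\rho^2=|\rho_{tc}|^2+|\rho_{ct}|^2 . \label{2hdm}
\end{equation}
Without a light $h$ we have $K=1$ and $Y=\rho^2$. If CP is conserved, half of $Y$ belongs to the pseudoscalar, which is not produced. The maximum of Ref.~\cite{hlm}, $270~{\rm fb}\times3.2\%$ at 2 TeV, is the rate (\ref{nwa}) with $Y=\rho^2/2$. Three separated CP-mixed scalars with $\kappa^2=1/3$ each use all of $Y$. For the same inputs and Yukawa couplings, the fraction rises to $2(0.032)/1.032=6.2\%$ and the cross-section to about 17 fb.

Our treatment also corrects one conclusion of Ref.~\cite{besw}, namely that a fb-level rate survives for two degenerate CP-even scalars at generic mixing angle. In that case $M^2$ is proportional to the unit matrix and $y^T\kappa=0$. With the dominant $VV$ and $tc$ widths, $\kappa$ is then an eigenvector of $G$, so $F=0$ for every mixing angle. The nonzero rate came from omitting the off-diagonal widths.

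Finally we relate (\ref{reac}) to top decay in the 2HDM with $m_h=125$ GeV. At leading order $\Gamma(t\to ch)=|y_h|^2m_t(1-m_h^2/m_t^2)^2/32\pi$, so that ${\rm Br}(t\to ch)\simeq0.261\,|y_h|^2$. Equation (\ref{2hdm}) gives $KY=(2-K)|y_h|^2$. Each term in (\ref{nwa}) is at most $\sigma_0\sqrt{K_jY_j/4R}$, and $\sum_j\sqrt{K_jY_j}\le\sqrt{KY}$. Hence, at leading order, \emph{every} 2HDM obeys
\begin{equation}
\sig\le|y_h|\max_x\frac{\sigma_0(x)}{\sqrt{2R(x)}}\simeq1.43~{\rm pb}\times\sqrt{{\rm Br}(t\to ch)}, \label{sqrt}
\end{equation}
where the number refers to $\sqrt s=10$ TeV. If CP is conserved the bound is smaller by $\sqrt2$. For arbitrary widths, (\ref{exact}) gives the same law for $\sigma_H$ with coefficient 1.58 pb, and by (\ref{hterm}) the $h$ exchange adds only a term linear in the branching ratio.

The bound (\ref{sqrt}) is nearly reached within the 2HDM. Take two separated CP-mixed scalars near 230 GeV, each with $\kappa^2=K/2$. Each also decays to $Zh$, with width $(K/2)\,G_F|\vec p_Z|^3/(\sqrt2\pi)$, which multiplies $R$ by 1.055. Choosing $Y=1.055RK$ gives $\sig=\sigma_0K/2$, a fraction $0.96\sqrt{1-K/2}$ of the bound. At the present limit on $t\to ch$ this is 25 fb, with $\kappa_h=0.966$ and $\rho=0.20$, against a bound of 26 fb. For ${\rm Br}(t\to ch)=10^{-6}$ it is still 1.4 fb, with $\kappa_h=0.998$, or about $10^4$ events in 10 ab$^{-1}$. These are rates before cuts. We have not studied backgrounds or imposed direct searches for the $H_i$, which can only lower the allowed maximum.

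To summarize, the largest leading-order rate for (\ref{reac}) in any sector of doublets and singlets is given by (\ref{max}). It is reached by narrow resonances grouped at no more than two masses, below about 260 GeV. Neither additional scalars nor interference can exceed it. The proof of the upper bound applies equally to $e^+e^-\to t\bar ce^+e^-$, with $\sigma_0$ replaced by the $ZZ$ fusion cross-section.

In closing, we note that (\ref{sqrt}) can also be read in reverse. With two doublets, an observed scalar-mediated rate for (\ref{reac}) implies a minimum branching ratio for $t\to ch$. If that decay is not found at the required level, the scalar sector must contain more than two doublets' worth of fields.

\end{document}
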